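# How often does simple random walk have three favorite edges?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Hu, Ma and Song proved that simple random walk on $\mathbb Z$ has three favorite edges infinitely often. We determine how often this happens and what the triples look like. The number of triple ties up to time $n$, divided by $\log n$, converges in law to an explicit sum of independent gamma variables. The time spent with three favorite edges, divided by $\log^2 n$, also has an explicit limit law. Almost surely, the number of distinct favorite triples is asymptotic to $\frac23(\log\log n)^3$, and every spacing pattern occurs infinitely often. We also give an exact integral test for the width of the triples.

## 1. Introduction

Let $(S_n)$ be simple symmetric random walk on $\mathbb Z$ started at $0$, with natural filtration $(\mathcal F_n)$. Edge $x$ joins $x-1$ and $x$, and $L_n(x)$ is its number of crossings up to time $n$. Put
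$$M_n=\max_xL_n(x),\qquad \mathcal K(n)=\{x:L_n(x)=M_n\}.$$
The elements of $\mathcal K(n)$ are the *favorite edges*.

**Previous results.** Tóth and Werner [TW] proved that almost surely $\#\mathcal K(n)\le3$ for all large $n$. Hao, Hu, Ma and Song [HHMS] proved that almost surely $\#\mathcal K(n)=3$ infinitely often. Their proof uses logarithmic first and second moment bounds for certain triples of consecutive edges. The corresponding theorems for favorite sites are due to Tóth [T] and to Ding and Shen [DS].

Later work treats the escape rate of favorite edges [H], favorite downcrossing sites [HHMS2], higher dimensions [HLOZ] and asymmetric walks [ZHS]. To my knowledge, no asymptotic law for the number, duration or geometry of triple ties of the symmetric walk on $\mathbb Z$ was known.

**New results.** A triple $\{x,x+a,x+a+b\}$ with $a,b\ge1$ has *pattern* $p=(a,b)$ and *width* $a+b$. Define:

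- $N(n)$, the number of times $k\le n$ at which the number of favorite edges rises from two to three;
- $F(n)=\#\{1\le k\le n:\#\mathcal K(k)=3\}$;
- $D(n)$, the number of distinct triples among $\mathcal K(1),\dots,\mathcal K(n)$.

Let $N_{a,b}(n)$ and $D_{a,b}(n)$ count only triples of pattern $(a,b)$. The theorem of [HHMS] says that $F(n)\to\infty$ almost surely.

**Theorem 1.** Let $\Gamma_{a,b}$, $a,b\ge1$, be independent gamma variables with shape parameter $1/(ab)$ and scale $1$. Let $\mathcal N$ be an independent standard normal variable. Put
$$\Lambda_{a,b}=\frac{\Gamma_{a,b}}{4\pi\sqrt{ab}},\qquad \Lambda=\sum_{a,b\ge1}\Lambda_{a,b},$$
so that $E\Lambda=\zeta(3/2)^2/(4\pi)$. Then, in law for the product topology,
$$\left(\Big(\frac{N_{a,b}(n)}{\log n}\Big)_{a,b},\ \frac{N(n)}{\log n},\ \frac{F(n)}{\log^2n}\right)\Longrightarrow\left((\Lambda_{a,b})_{a,b},\ \Lambda,\ \frac{\Lambda^2}{\mathcal N^2}\right).$$

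In particular, for consecutive edges, $4\pi N_{1,1}(n)/\log n$ is asymptotically standard exponential.

**Theorem 2.** Almost surely,
$$\frac{D(n)}{(\log\log n)^3}\to\frac23,\qquad\text{and}\qquad \frac{D_{a,b}(n)}{\log\log n}\to\frac1{ab}\quad\text{for all }a,b\ge1.$$

**Theorem 3.** Let $\psi\ge1$ be nondecreasing. Consider the event that, for infinitely many $n$, $\mathcal K(n)$ is a triple of width at least $\psi(n)$. It has probability $0$ or $1$ according as
$$\sum_n\frac1{n\sqrt{\psi(n)}}$$
converges or diverges.

Thus the width exceeds $(\log n)^2(\log\log n)^2$ infinitely often, but is eventually less than $(\log n)^2(\log\log n)^{2+\varepsilon}$.

**Method.** Like [TW, T, DS, HHMS], we use the discrete Ray–Knight theorem. The new ingredients are an exact conditional formula for the probability of a triple (Lemma 3), a bound valid for every past history (Lemma 4), and an isolation estimate (Lemma 6). The last shows that a favorite triple stays ahead of all other edges for a long time. During that time its ties recur like the returns of a planar random walk.

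**Notation.** Let $T_h=\min\{n:M_n=h\}$, and let $X_h$ be the edge crossed at time $T_h$. During *level* $h$, meaning the time interval $[T_h,T_{h+1})$, the favorite set grows one edge at a time. If it reaches size three, call that triple $\mathbf e_h$ and let $\sigma_h$ be the time it forms. Otherwise set $\sigma_h=\infty$. For $p=(a,b)$ put
$$s_p=\frac1{2\pi\sqrt{ab}},\qquad c_p=\frac{s_p}{ab}.$$
Constants $c,C>0$ may change from line to line, and levels are taken large where needed. We use
$$\log M_n/\log n\to1/2\quad\text{a.s.}\tag{1}$$
The lower bound follows from the law of the iterated logarithm for $S_n$. The upper bound follows from Kesten's theorem [Ke] that the maximal site local time is almost surely $O(\sqrt{n\log\log n})$.

## 2. Branching chains

Let $\xi_{d,i}$ be independent with $P(\xi_{d,i}=k)=2^{-k-1}$ for $k\ge0$. A *chain* is a process
$$V_{d+1}=\sum_{i=1}^{V_d+\epsilon_d}\xi_{d,i}$$
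with deterministic $\epsilon_d\in\{0,1\}$. We write $Y$ for the case $\epsilon\equiv0$ and $Z$ for the case $\epsilon\equiv1$. A sum of $i\ge1$ of the variables $\xi$ has mass function
$$\nu(i,k)=\frac i{i+k}\binom{i+k}k2^{-i-k}\le\frac C{\sqrt{i+k}}.\tag{2}$$
If $Y_0=1$, then $P(Y_d>0)=1/(d+1)$. Given this event, $Y_d$ is geometric with mean $d+1$. So $Y_d$ has mean $1$, variance $2d$ and fourth moment $O(d^3)$.

**Ray–Knight theorem** ([Kn]; see also [T]). Start the walk at any vertex and stop it at the $s$-th crossing of an edge $x$. On each side of $x$, the local times at distances $d=1,2,\dots$ have the law of $(2V_d+\epsilon_d)_{d\ge1}$, where:

- on the side not containing the starting vertex, $V=Y$ and $V_0=\lfloor s/2\rfloor$;
- on the other side, $V_0=\lceil s/2\rceil-1$ and $\epsilon_d=\mathbf 1_{d\le d_0}$, with $d_0$ the number of edges between the starting vertex and $x$.

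In particular, one sojourn on a given side of $x$ contributes local times $(2Y_d)_{d\ge1}$ with $Y_0=1$.

For $h\ge1$ let $m=\lfloor h/2\rfloor$. Take $V=Y$ if $h$ is even and $V=Z$ if $h$ is odd, with $V_0=m$. Define
$$g_h(a)=P(V_a=m),\qquad q_h(a)=P(V_1,\dots,V_{a-1}<m,\ V_a=m).$$

**Lemma 1.** Uniformly in $1\le a\le h^{1/10}$,
$$g_h(a)=\frac{1+O(h^{-1/5})}{\sqrt{2\pi ha}},\qquad q_h(a)=\frac{1+O(h^{-1/5})}{\sqrt{2\pi h}\;a^{3/2}}.\tag{3}$$
In the same range, every chain with $|V_0-h/2|\le1$ satisfies
$$\sup_kP(V_a=k)\le C/\sqrt{ha},\qquad P(V_a<h/4)\le Ch^{-10}.\tag{4}$$
For $a>h^{1/10}$ we have $g_h(a)\le Ch^{-11/20}$.

*Proof.* For $|i-h/2|\le h^{0.61}$ and $|k-i|\le2\sqrt h\log h$, Stirling's formula gives
$$\nu(i,k)=(1+O(h^{-1/3}))(2\pi h)^{-1/2}e^{-(k-i)^2/(2h)}.$$
Let $W$ be the random walk from $0$ with step law $\nu(m,m+\cdot)$. Consider a path of length $a\le h^{1/10}$ whose steps have size at most $\sqrt h\log h$. Its probabilities under $V-V_0$ and under $W$ agree up to a factor $1+O(h^{-1/5})$. By a Chernoff bound at the first larger step, the other paths have total probability $O(h^{-10})$ under both laws.

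Since $P(W_a=k)=\nu(am,am+k)$, this proves (4) and the formula for $g_h$.

For $q_h$ we use the classical cyclic shift argument. Shifting the increments cyclically gives
$$P(W_1,\dots,W_{a-1}<0=W_a)=\frac1aP\big(W_a=0,\ \max_{0\le i<a}W_i\text{ is attained once}\big).$$
If $W_a=0$ and the maximum is attained twice, the increments split into two complementary cyclic arcs, each with sum zero. By (2) this has probability at most $Ca^2/h$, which is $O(h^{-1/4})P(W_a=0)$. This proves (3).

Finally, $\nu(i+1,k)$ is symmetric on $i,k\ge0$, and $\nu(i,k)/i$ is symmetric on $i,k\ge1$. Hence $Z$, and $Y$ killed at $0$, are reversible. The spectral theorem gives $g_h(a)\le g_h(a')$ for even $a'\le a$. Take the largest even $a'\le h^{1/10}$. ∎

**Lemma 2.** Let $m$ be large, let $V$ be a chain with $V_0=i\le m$, and let $\kappa=\min\{d\ge1:V_d\ge m\}$.

(a) $P(\kappa=\infty)\le C(m-i+\sqrt m)/m$.

(b) If $i\ge m-1$, then $P(\kappa>k)\le C/\sqrt k$ for $1\le k\le4m$. If also $V=Z$, then $E\kappa\le C\sqrt m$.

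(c) $P(\kappa=a,V_a=m)\le Cm^{-1/2}P(\kappa=a+1)$ for all $a\ge1$.

*Proof.* For $1\le r\le m+1$,
$$\frac{\nu(r,k+1)}{\nu(r,k)}=\frac{r+k}{2k+2}\le\begin{cases}1+1/\sqrt m,&k\ge m-\sqrt m,\\ 1-1/(4\sqrt m),&k\ge m+\sqrt m.\end{cases}\tag{5}$$
Condition on $\kappa$ and $V_{\kappa-1}$. The second bound gives
$$E[V_\kappa-m\mid\kappa<\infty]\le C\sqrt m.\tag{6}$$
Every chain dominates $Y$ with the same start. So it suffices to prove the probability bounds in (a) and (b) for $Y$.

(a) The martingale $Y$ dies out. Optional stopping gives
$$i=E[Y_\kappa;\kappa<\infty]\le(m+C\sqrt m)P(\kappa<\infty).$$

(b) Optional stopping and (6) give $E[m-Y_k;\kappa>k]\le C\sqrt m$. Both $\mathbf 1_{\kappa>k}$ and $(m-Y_k)^+$ are decreasing in the variables $\xi$. Harris's inequality therefore gives
$$P(\kappa>k)\,E(m-Y_k)^+\le C\sqrt m.$$
The centered variable $Y_k-i$ has variance $2ik$ and fourth moment $O(m^2k^2)$. By Hölder's inequality, $E(m-Y_k)^+\ge\frac12E|Y_k-i|\ge c\sqrt{mk}$. This proves the first claim. For the second, stop the martingale $Z_d-d$ and use (6).

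(c) By the first bound in (5), $\nu(r,m)\le Cm^{-1/2}\sum_{m-\sqrt m\le k<m}\nu(r,k)$. From each such $k$, the next step reaches $[m,\infty)$ with probability at least $c$, by the central limit theorem. ∎

Parts (b) and (c) give
$$\sum_{a\ge k}q_h(a)\le C/\sqrt{hk}\qquad(1\le k\le h).\tag{7}$$

## 3. The probability of a triple

### Factorization

Generate the walk, from any fixed starting vertex, by independent stacks of left/right instructions at the vertices. The *trace* on an interval of edges is the sequence in which its edges are crossed. By recurrence, the trace is determined by the stacks at the vertices between consecutive edges of the interval. Hence traces on intervals that pairwise share at most one edge are independent.

Fix a *barrier* $\beta:\mathbb Z\to\{1,2,\dots\}$. Let $\tau_x$ be the time at which the local time of $x$ reaches $\beta(x)$. Say that $x$ *wins* an interval containing it if $\tau_x<\tau_e$ for every other edge $e$ of the interval. Put
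$$\lambda(x)=P(x\text{ wins }(-\infty,x]),\qquad \rho(x)=P(x\text{ wins }[x,\infty)).$$
Then $P(x\text{ wins }\mathbb Z)=\lambda(x)\rho(x)$.

For $x<y$, let $Q(x,y)$ be the probability that, at some time, $L=\beta$ at $x$ and $y$ and $L<\beta$ strictly between them. For $x<y<z$ we claim that
$$P(\exists n:\ L_n=\beta\text{ on }\{x,y,z\},\ L_n<\beta\text{ elsewhere})=\lambda(x)Q(x,y)Q(y,z)\rho(z).\tag{8}$$
Indeed, while $L_n(e)=\beta(e)$ the walk stays on one side of $e$, so the local times on the other side are frozen. If a condition on the left of $e$ and a condition on the right of $e$ each hold at some time in this period, they therefore hold at a common time. Splitting in this way at $x,y,z$ and using independence of traces proves (8).

Suppose that $\beta=h$ on $[x,y]$ and that the starting vertex is not between $x$ and $y$. By parity, whenever both edges have local time $h$, the walk is not between them. It is on its starting side if $h$ is even and on the opposite side if $h$ is odd. Apply the Ray–Knight theorem at the $h$-th crossing of the edge on that side. This gives
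$$Q(x,y)=q_h(y-x),\qquad P(\exists n:L_n(x)=L_n(y)=h)=g_h(y-x).\tag{9}$$

Call a triple *one-sided* if it lies in $[1,\infty)$ or in $(-\infty,0]$.

**Lemma 3.** The probability that $\mathbf e_h$ exists, is one-sided and has pattern $(a,b)$ is exactly $q_h(a)q_h(b)$.

More generally, let $\tau$ be a finite stopping time and let $r\ge0$. On the event that $M_\tau<h$ and no edge $x$ with $|x|>r$ has been crossed by time $\tau$,
$$P\big(\mathbf e_h\text{ has pattern }(a,b)\text{ and lies in }(r,\infty)\text{ or in }(-\infty,-r)\mid\mathcal F_\tau\big)=q_h(a)q_h(b)\,P(|X_h|>r\mid\mathcal F_\tau).$$

*Proof.* Apply (8) to the walk after $\tau$, with barrier $h-L_\tau$. For $r<x<y<z$, translation invariance gives $\rho(z)=\rho(x)$. By (9), the right side of (8) is then $q_h(a)q_h(b)P(X_h=x\mid\mathcal F_\tau)$. Sum over $x>r$, and argue symmetrically on the left. The first assertion is the same computation with $\tau=0$. ∎

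**Lemma 4.** Let $j\ge1$, and let $\tau$ be a finite stopping time with $M_\tau\le h-j$. For powers of two $1\le A,B\le j^{1/20}$,
$$P\big(\mathbf e_h\text{ has pattern in }[A,2A)\times[B,2B)\mid\mathcal F_\tau\big)\le\frac C{j\sqrt{AB}}.$$
In particular, each fixed pattern $p$ has conditional probability at most $C_p/j$.

*Proof.* We may assume that $j$ is large. Consider the walk after $\tau$, with barrier $\beta=h-L_\tau\ge j$. Local times below refer to this new walk.

*Step 1: a bound on $Q$.* Let $y-x\in[A,2A)$ and $A'=\lceil A/2\rceil$. Let $u$ be the least multiple of $A'$ with $u\ge x$, and put $w=u+A'$. Then $w\le y$. We claim that
$$Q(x,y)\le\frac C{\sqrt{jA}}P(x\text{ wins }[x,u])\,P(y\text{ wins }[w,y])+Cj^{-10}.\tag{10}$$

Let $I$ be the set of values taken by $L_n(u)$ while $L_n(x)=\beta(x)$. Let $I'$ be the set of values taken by $L_n(w)$ while $L_n(y)=\beta(y)$. The event defining $Q(x,y)$ requires that $x$ wins $[x,u]$, that $y$ wins $[w,y]$, and that $(L_n(u),L_n(w))$ visits $I\times I'$.

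By (4), $\min I$ and $\min I'$ are at least $j/2$, except with probability $Cj^{-10}$. Let $s,t\ge j/2$. A first visit of $(L_n(u),L_n(w))$ to $(s,t)$ occurs at the $s$-th crossing of $u$ or at the $t$-th crossing of $w$. By (4), such a visit has probability at most $C/\sqrt{jA}$.

The traces on $[x,u]$, $[u,w]$ and $[w,y]$ are independent, so
$$Q(x,y)\le Cj^{-10}+\frac C{\sqrt{jA}}E[\#I;\,x\text{ wins }[x,u]]\;E[\#I';\,y\text{ wins }[w,y]].$$
A sojourn on one side of $x$ crosses $u$ at most twice on average. Hence $E[\#I\mid\mathcal F_{\tau_x}]\le3$, and likewise for $I'$. This proves (10).

*Step 2: summing over positions.* In (8), apply (10) to $(x,y)$. Apply it also to $(y,z)$ with $B$ in place of $A$, and call the second grid interval $[u',w']$.

If $x$ wins $(-\infty,x]$ and $z$ wins $[z,\infty)$, the winner of $\mathbb Z$ lies in $[x,z]$. Thus $\sum_x\lambda(x)\rho(x+a+b)\le a+b+1$. The error terms therefore contribute at most $Cj^{-10}AB(A+B)$, which is negligible.

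By independence of traces, the main term is $C/(j\sqrt{AB})$ times the expected number of triples $(x,y,z)$, with pattern in the given range, such that
$$x\text{ wins }(-\infty,u],\qquad y\text{ wins }[w,u'],\qquad z\text{ wins }[w',\infty).$$
This number is bounded by an absolute constant. To see this, suppose that $A\le B$. The winner of $\mathbb Z$ lies in $[x,z]$, so it is within $4B$ of $u'$. This leaves $O(1)$ choices for $u'$. Given $u'$, the winner of $(-\infty,u']$ lies in $[x,y]$, which leaves $O(1)$ choices for $u$. Finally, $u$ and $u'$ determine $x,y,z$. If $A>B$, choose $u$ first and then use the winner of $[w,\infty)$. ∎

**Lemma 5.** We have $P(X_h=x)\le C/h$ for every $x$. The probability that $\mathbf e_h$ exists and is not one-sided is $O(h^{-3/2})$. Consequently,
$$P(\mathbf e_h\text{ has pattern }p)\sim\frac{c_p}h,\qquad P(\mathbf e_h\text{ exists})\sim\frac{\zeta(3/2)^2}{2\pi h}.\tag{11}$$

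*Proof.* Take $\beta\equiv h$. Lemma 2(a), with $m=\lceil h/2\rceil$, gives
$$\lambda(x),\ \rho(x)\le Ch^{-1/2}.\tag{12}$$
This proves the first claim.

For the second, by reflection it suffices to treat triples with $x\le0<y<z$. Parity forces $h=2m$. By (7), (8), (9) and (12), their total probability is at most $Ch^{-3/2}\sum_{x\le0<y}Q(x,y)$.

Suppose that the event defining $Q(x,y)$ is first realized at $\tau_y$. Then the chain to the left of $y$, which starts from $m-1$, has $\kappa=y-x\ge y$ and $V_\kappa=m$. This chain agrees with $Z$ for its first $y$ steps. By reflection and Lemma 2(c),(b),
$$\sum_{x\le0<y}Q(x,y)\le Cm^{-1/2}\sum_{y\ge1}P(\kappa\ge y\text{ for }Z\text{ started at }m-1)\le C.$$
Now (11) follows from Lemma 3, (3) and (7). ∎

## 4. A favorite triple stays ahead

Put
$$\ell=\log h,\qquad \omega=\omega_h=e^{\sqrt{\log h}},\qquad J_h=\lfloor h\omega^{-50}\rfloor.$$
Call $\mathbf e_h$ *regular* if its pattern satisfies $a,b\le\omega$ and it lies in $(h/\omega,\infty)$ or in $(-\infty,-h/\omega)$. For large $h$,
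$$h'>h\omega_h^3\quad\text{implies}\quad h'/\omega_{h'}>h\omega_h.\tag{13}$$

Let $\mathrm{Bad}_h$ be the event that at least one of the following statements fails.

1. $|S_n|<h\omega$ for all $n\le T_{2h}$.
2. If $\mathbf e_h$ exists, it is regular.
3. If $\mathbf e_h$ exists, then $\mathcal K(n)\subset\mathbf e_h$ for all $\sigma_h\le n\le T_{h+J_h+1}$.

**Lemma 6.** $P(\mathrm{Bad}_h)\le Ch^{-1}\omega^{-1/2}$. In particular, almost surely only finitely many of these events occur.

*Proof.* Let $R=\lceil h\omega\rceil$. If $|S|$ reaches $R$ by time $T_{2h}$, it does so within $4hR$ steps, since it uses at most $2R$ edges, each at most $2h$ times. This has probability at most $2e^{-R/(8h)}=O(h^{-10})$.

By Lemmas 3 and 5 and by (7), statement 2 fails with probability at most $C(h^{-3/2}+h^{-1}\omega^{-1/2}+h^{-1}\omega^{-1})$.

It remains to treat statement 3 when the first two hold. Write $\sigma=\sigma_h$, $J=J_h$, $\eta=\omega^{-20}$ and $d(e)=\operatorname{dist}(e,\mathbf e_h)$.

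*Step 1: the initial lead.* We show that, outside an event of probability $C/(h\omega)$,
$$L_\sigma(e)<h-\eta\sqrt{h\,d(e)}\qquad\text{whenever }1\le d(e)\le h.\tag{14}$$
There are at most $Ch\omega^3$ possible triples. For each of them, all four factors in (8) are $O(h^{-1/2})$. By the freezing argument behind (8), the local times at $\sigma$ in the four regions are given by the chains used in (9) and (12). It suffices to show that requiring (14) to fail in a region reduces its factor to $O(\omega^{-4}h^{-1/2})$.

In an inner region of length $a\le\omega$, take $m=\lfloor h/2\rfloor$. Failure requires $V_a=m$ and $m-\eta\sqrt{h\omega}\le V_d<m$ for some $0<d<a$. By (2) and the Markov property, this has probability at most $C\eta\omega^{3/2}h^{-1/2}$.

In an outer region, take $m=\lceil h/2\rceil$. Failure requires $\kappa=\infty$ and $V_d\ge m-\eta\sqrt{hd}$ for some $1\le d\le h$. Consider the first such $d$.

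- Each value $d\le2\omega^{10}$ contributes at most $C\eta\sqrt d\,h^{-1/2}$, by (2) and Lemma 2(a).
- For a power of two $k\in[\omega^{10},h]$, the values $d\in(k,2k]$ together contribute at most $Ck^{-1/2}(\eta\sqrt k+1)h^{-1/2}$, by Lemma 2(b),(a).

The total is at most $C(\eta\omega^{15}+\eta\ell+\omega^{-5})h^{-1/2}\le C\omega^{-5}h^{-1/2}$, as required.

*Step 2: later fluctuations.* Condition on $\mathcal F_\sigma$, with $\mathbf e_h$ regular. Let $f\in\mathbf e_h$ be the edge crossed at time $\sigma$. Let $\sigma'$ be the time at which its local time reaches $h+J+1$, so that $\sigma'\ge T_{h+J+1}$. Put $\widetilde L_n=L_n-L_\sigma$.

On a given side of $f$, successive sojourns contribute independent profiles $(2Y^i_d)_{d\ge1}$ with $Y_0^i=1$. If $k$ sojourns have begun by a time $n\in[\sigma,\sigma']$, then $\widetilde L_n(f)\ge2k-2$, and so $k\le J$. For the edge $e$ at distance $d$ from $f$ on that side,
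$$\widetilde L_n(e)-\widetilde L_n(f)\le2+2W(k,d),\qquad\text{where } W(k,d)=\sum_{i\le k}(Y_d^i-1).$$
Doob's inequality, applied in each parameter, gives
$$E\max_{k\le J,\ d\le\Delta}W(k,d)^2\le32J\Delta.$$
Take a union bound over powers of two $\Delta\le2h$. Outside probability $C\ell\omega^{-2}$, we have $W(k,d)\le\omega\sqrt{2Jd}$ for all $k\le J$ and $d\le h$, on both sides. Outside probability $2J/h$, none of these sojourns reaches distance $h$ from $f$.

Since $|e-f|\le3\omega\,d(e)$ for $e\notin\mathbf e_h$, the following holds with conditional probability at least $1-C/\omega$. For all $n\in[\sigma,\sigma']$ and $e\notin\mathbf e_h$,
$$\widetilde L_n(e)\le\widetilde L_n(f)+\eta\sqrt{h\,d(e)}\quad\text{if }|e-f|\le h,\qquad \widetilde L_n(e)=0\quad\text{otherwise}.$$
Together with (14), this gives $L_n(e)<L_n(f)$, and hence statement 3. A regular triple has probability $O(1/h)$, so this step costs $O(1/(h\omega))$. ∎

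## 5. Repeated ties of one triple

Suppose that $\mathbf e_h$ is one-sided, with pattern $p=(a,b)$. Define
$$\mathcal R_h=\{j\ge1:\text{ at some time all three edges of }\mathbf e_h\text{ have local time }h+j\}.$$
These ties need not be ties of favorite edges. In all other cases put $\mathcal R_h=\emptyset$. Statement 3 above has the following consequence.

> **(I)** Off $\mathrm{Bad}_h$, suppose that $\mathbf e_h$ exists and $1\le j\le J_h$. Then $\mathbf e_{h+j}$ exists if and only if $j\in\mathcal R_h$, and in that case $\mathbf e_{h+j}=\mathbf e_h$.

By parity, at $\sigma_h$ and at every later tie the walk is not between the edges of the triple. Split at the middle edge, and use (9) and the strong Markov property. Given $\mathcal F_{\sigma_h}$, the set $\mathcal R_h\cup\{0\}$ is then a renewal set with renewal sequence
$$u_0=1,\qquad u_j=g_j(a)g_j(b).$$

Let $j_0=\max(a,b)^{10}$. By Lemma 1,
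$$u_j=\frac{s_p}j\big(1+O(j^{-1/5})\big)\quad(j\ge j_0),\qquad u_j\le Cj^{-21/20}\quad(1\le j<j_0).\tag{15}$$
Since $s_p\log j_0$ is bounded, we have
$$U_p(n):=\sum_{j=0}^nu_j=s_p\log n+O(1),$$
uniformly in $p$ and $n\ge1$. Also $U_p(n)\ge1$.

Let $\gamma_p(n)$ be the probability of no renewal in $[1,n]$. We estimate it by the last-exit argument of Dvoretzky and Erdős [DE]. The identity $\sum_{j\le n}u_j\gamma_p(n-j)=1$ gives $\gamma_p(n)\le1/U_p(n)$. For $n\ge\max(j_0,2)$, the same identity at $2n$ gives
$$1\le\gamma_p(n)U_p(n)+\frac{Cs_p}n\sum_{i<n}\frac1{U_p(i)}\le\gamma_p(n)U_p(n)+\frac C{\log n}.$$
Thus, uniformly in $a,b\le\omega$ and $J_h/3\le n\le h\omega^3$,
$$\gamma_p(n)=\frac{1+O(1/\ell)}{U_p(n)}\asymp\min\Big(1,\frac{\sqrt{ab}}\ell\Big),\qquad \frac{\gamma_p(n)}{\gamma_p(J_h)}=1+O(\ell^{-1/2}).\tag{16}$$
The last estimate uses $|U_p(n)-U_p(J_h)|\le Cs_p\sqrt\ell$, which follows from (15).

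## 6. Proofs of Theorems 2 and 3

Let $(\mathcal S_h)$ be any deterministic sequence of sets of patterns. For large $h$ put
$$\phi_h=\sum_{p\in\mathcal S_h,\ a,b\le\omega_h}q_h(a)q_h(b)\gamma_p(J_h),$$
and put $\phi_h=0$ for the remaining $h$. Let $\Phi(H)=\sum_{h\le H}\phi_h$.

If $\mathcal S_h=\{(a,b)\}$ is fixed, then (3) and (16) give
$$\phi_h\sim\frac1{ab\,h\ell},\qquad\Phi(H)\sim\frac{\log\log H}{ab}.\tag{17}$$

Now let $\mathcal S_h$ contain all patterns. The summand is $(1+o(1))/(ab\,h\ell)$ uniformly for $ab\le\ell^{2-\varepsilon}$. It is always at most $Ch^{-1}\min\{(ab\,\ell)^{-1},(ab)^{-3/2}\}$. We have the elementary estimates
$$\sum_{ab\le t}\frac1{ab}\sim\frac12\log^2t,\qquad\sum_{ab>t}(ab)^{-3/2}=O\Big(\frac{\log t}{\sqrt t}\Big).$$
Split the sum at $ab=\ell^{2-\varepsilon}$ and at $ab=\ell^2$, and let $\varepsilon\downarrow0$. This gives
$$\phi_h\sim\frac{2(\log\ell)^2}{h\ell},\qquad\Phi(H)\sim\frac23(\log\log H)^3.\tag{18}$$

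Call level $h$ *final* if $\mathbf e_h$ exists and differs from $\mathbf e_{h'}$ for all $h'>h$. Let $\Sigma(H)$ count the final levels $h\le H$ whose pattern lies in $\mathcal S_h$.

**Proposition 7.** For any sequence $(\mathcal S_h)$ with $\Phi(\infty)=\infty$, almost surely $\Sigma(H)\sim\Phi(H)$.

*Proof.* For $1\le J\le J_h$, let $E_h(J)$ be the event that:

- $\mathbf e_h$ is regular, its pattern lies in $\mathcal S_h$, and $\mathcal R_h\cap[1,J]=\emptyset$;
- $\mathcal K(n)\subset\mathbf e_h$ for $\sigma_h\le n\le T_{h+J+1}$;
- $|S_n|<h\omega$ for $n\le T_{h+J+1}$.

Under the second condition, $\mathcal R_h\cap[1,J]$ is known at time $T_{h+J+1}$. So $E_h(J)\in\mathcal F_{T_{h+J+1}}$.

Write $E_h=E_h(J_h)$ and $E_h'=E_h(\lfloor J_h/2\rfloor)$. Then $E_h\subset E_h'$. By Lemmas 3, 5 and 6 and by (16),
$$0\le\phi_h-P(E_h)\le Ch^{-1}\omega^{-1/2},\qquad P(E_h')\le C\phi_h.\tag{19}$$

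We first relate $E_h$ to final levels. By (16) and (18), the probability that $\mathbf e_h$ is regular and $J_h<\min\mathcal R_h\le h\omega^3$ is at most $C(\log\ell)^2/(h\ell^{3/2})$. This is summable. By Lemma 6 and (13), almost surely for large $h$ the triple $\mathbf e_h$ cannot reappear above level $h\omega^3$. Together with (I), these facts give
$$\Sigma(H)=\Sigma'(H)+O(1)\quad\text{a.s.},\qquad\text{where }\Sigma'(H)=\sum_{h\le H}\mathbf 1_{E_h}.$$

We now bound $P(E_h\cap E_{h'})$ for $h<h'$.

*If $h'\le h+J_h$*, the events are disjoint.

*If $h+J_h<h'\le h\omega^3$*, apply Lemma 4 at $\tau=T_{h+\lfloor J_h/2\rfloor+1}$, with $j=h'-M_\tau\ge(h'-h)/3\ge\omega_{h'}^{20}$. Then apply (16) at $\sigma_{h'}$. Summing over powers of two $A,B$ gives
$$P(E_h\cap E_{h'})\le\frac{CP(E_h')}{h'-h}\sum_{A,B}\min\Big(\frac1{\sqrt{AB}},\frac1\ell\Big)\le\frac{C\phi_h(\log\ell)^2}{(h'-h)\ell}.$$
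In this range $\sum_{h'}(h'-h)^{-1}=O(\sqrt\ell)$. So the sum over $h'$ is $O(\phi_h)$.

*If $h'>h\omega^3$*, apply Lemma 3 at $T_{h+J_h+1}$, which is allowed by (13). It gives $P(E_h\cap E_{h'})\le\phi_h\phi_{h'}$.

Hence $E[\Sigma'(H)^2]\le\Phi(H)^2+C\Phi(H)$. By (19), $E\Sigma'(H)\ge\Phi(H)-C$. Therefore
$$E\big[(\Sigma'(H)-\Phi(H))^2\big]\le C\Phi(H).$$
Choose $H_k$ with $\Phi(H_k)=k^2+O(1)$. Chebyshev's inequality and the Borel–Cantelli lemma give the claim along $H_k$. Monotonicity extends it to all $H$. ∎

**Proof of Theorem 2.** Let $\mathcal S_h$ be either one fixed pattern or all patterns. Almost surely, a triple appearing at a large level $h\le H$ has its final level below $H^2$. The number of distinct triples of the chosen patterns up to level $H$ therefore lies between $\Sigma(H)$ and $\Sigma(H^2)+O(1)$. Apply Proposition 7, (17), (18) and (1). ∎

**Proof of Theorem 3.** First consider the event that $\mathbf e_h$ has width at least $\psi(h)$ for infinitely many $h$.

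By Lemma 3 and (7), a regular triple of such width has probability at most $C/(h\sqrt{\psi(h)})$. If the series converges, Lemma 6 and the Borel–Cantelli lemma show that the event has probability zero.

Suppose that the series diverges, and put $\psi_1(h)=\max\{\psi(h),\log^2h\}$. The series for $\psi_1$ still diverges. Indeed, after substituting $t=\log h$, this is the following consequence of Cauchy condensation: if $f$ is nonincreasing and $\int^\infty f=\infty$, then $\int^\infty\min\{f(t),1/t\}\,dt=\infty$.

The terms with $\psi_1(h)>\omega_h/2$ have finite sum. Take
$$\mathcal S_h=\{(a,1):\psi_1(h)\le a\le2\psi_1(h)\}.$$
Whenever $\psi_1(h)\le\omega_h/2$, (3) and (16) give $\phi_h\ge c/(h\sqrt{\psi_1(h)})$. By Proposition 7, the event has probability one.

Finally, almost surely $M_n\le n\le M_n^3$ for large $n$, and the series for $\psi(h)$ and $\psi(h^3)$ converge or diverge together. This transfers the test from levels to times. ∎

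## 7. Proof of Theorem 1

### Step 1: expanding the Laplace transform

Fix a finite set $\mathcal S$ of patterns, numbers $\alpha_p\ge0$ for $p\in\mathcal S$, and $\mu\ge0$. Put
$$\mathsf L=\log H,\qquad z_p=\alpha_p+\sqrt{2\mu},\qquad z=\max_{p\in\mathcal S}z_p,\qquad \chi_p(t)=1-e^{-\alpha_p/\mathsf L-\mu t/\mathsf L^2}.$$

Let $A_h^p$ be the event that $\mathbf e_h$ has pattern $p$. Let $d_h$ be the number of times in level $h$ with exactly three favorite edges. Let $r_h$ be the time from $\sigma_h$ until the edge crossed at $\sigma_h$ is crossed again.

Always $d_h\le r_h$. Equality holds off $\mathrm{Bad}_h$: no other edge becomes a favorite, and the walk must recross that edge before it can reach the rest of the triple.

Given $\mathcal F_{\sigma_h}$, the variable $r_h$ has the law of the passage time $r$ of the walk from $0$ to $1$. We have $1-Ee^{-tr}\sim\sqrt{2t}$ as $t\downarrow0$. Therefore $v_p:=E\chi_p(r)$ satisfies $\mathsf Lv_p\to z_p$. If the triple is one-sided, $r_h$ is conditionally independent of $\mathcal R_h$, because they depend on traces sharing only one edge.

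Put $w_h^p=\mathbf 1_{A_h^p}\chi_p(d_h)$. Then
$$E\exp\Big(-\sum_{h\le H}\sum_{p\in\mathcal S}\mathbf 1_{A_h^p}\Big(\frac{\alpha_p}{\mathsf L}+\frac{\mu d_h}{\mathsf L^2}\Big)\Big)=E\prod_{h\le H}\Big(1-\sum_{p\in\mathcal S}w_h^p\Big)=\sum_{k\ge0}(-1)^ke_k(H).\tag{20}$$
Here $e_k(H)$ is the sum of
$$\Psi_k=E\prod_{i=1}^kw_{h_i}^{p_i}$$
over $p_1,\dots,p_k\in\mathcal S$ and $0=h_0<h_1<\dots<h_k\le H$, with $\Psi_0=1$.

Write $j_i=h_i-h_{i-1}$. The variable $w_h^p$ is $\mathcal F_{T_{h+1}}$-measurable. Lemma 4 at these times gives, for large $H$,
$$\Psi_k\le\prod_{i=1}^k\frac{C_{\mathcal S}z}{j_i\mathsf L},\qquad e_k(H)\le(2C_{\mathcal S}z)^k.\tag{21}$$
For small $z$ we may therefore pass to the limit in (20) term by term.

### Step 2: generic tuples

Fix $k\ge1$ and $\varepsilon>0$, and write $j_i=H^{t_i}$. Call a tuple *generic* if all $t_i$ lie in $[\varepsilon,1-\varepsilon]$ and are pairwise at least $\varepsilon$ apart. For large $H$, a generic tuple automatically has $h_k\le H$. By (21), the other tuples contribute $O(\varepsilon)+o(1)$ to $e_k(H)$.

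Call $i$ a *record* if $j_i>j_l$ for all $l<i$. Put
$$\theta_i=\begin{cases}c_{p_i}&\text{if }i\text{ is a record},\\ s_{p_i}\mathbf 1_{p_i=p_{i-1}}&\text{otherwise}.\end{cases}$$
We claim that, as $H\to\infty$,
$$\sum_{\text{generic}}\Big|\Psi_k-\Psi_{k-1}\frac{z_{p_k}\theta_k}{j_k\mathsf L}\Big|\to0.\tag{22}$$

*Discarding bad events.* Let $\Xi$ be either the number of levels $h\le H$ with pattern in $\mathcal S$, or one of the numbers $\#(\mathcal R_h\cap[1,H])$ with $h\le H$. Lemma 4 and (15) give $E\binom\Xi n\le(C\mathsf L)^n$ for all $n$. Hence $E(1+1/(2C\mathsf L))^\Xi\le2$. So all these counts are at most $\mathsf L^3$, except with probability $CHe^{-c\mathsf L^2}$.

Each integrand used below is bounded by $\prod_{i<k}\mathbf 1_{A_{h_i}^{p_i}}$ times one of
$$\mathbf 1_{A_{h_k}^{p_k}},\qquad \mathbf 1_{j_k\in\mathcal R_{h_{k-1}}},\qquad C/j_k.$$
Its sum over tuples is always at most $CH^k$. Outside the exceptional event above, this sum is at most $C\mathsf L^{3k}$. By Lemma 6, the event $\mathrm{Bad}=\bigcup_{h\ge H^\varepsilon}\mathrm{Bad}_h$ has probability at most $Ce^{-c\sqrt{\mathsf L}}$. We may therefore replace such an integrand by another that agrees with it off $\mathrm{Bad}$, at total cost $o(1)$.

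In particular, we may interchange $w_h^p$ and
$$\widehat w_h^p=\mathbf 1\{A_h^p\text{ occurs and }\mathbf e_h\text{ is regular}\}\,\chi_p(r_h).$$
Now write $h=h_{k-1}$, $h'=h_k$, $j=j_k$ and $p=p_k=(a,b)$.

*Case 1: $k$ is a record.* Then $h'\sim j$ uniformly. If $k\ge2$, also $h'>h\omega_h^3$. Let
$$G=\mathbf 1\{|S_n|<h\omega_h\text{ for all }n\le T_{h+1}\}\prod_{i<k}w_{h_i}^{p_i},$$
with $G=1$ if $k=1$. Apply Lemma 3 at $T_{h+1}$, using (13), or at time $0$ if $k=1$. This gives
$$E[G\,\widehat w_{h'}^p]=v_p\,q_{h'}(a)q_{h'}(b)\,E\big[G;\ |X_{h'}|>h'/\omega_{h'}\big].$$
By Lemma 5, removing the restriction on $X_{h'}$ changes the sum over tuples by at most
$$\sum_{H^\varepsilon\le h'\le H}\frac C{h'}\Big(\frac{\mathsf L^{3k}}{\omega_{h'}}+H^{k+1}e^{-c\mathsf L^2}\Big)=o(1).$$
The indicator in $G$ equals $1$ off $\mathrm{Bad}$. By (3), $q_{h'}(a)q_{h'}(b)\sim c_p/j$ uniformly. In view of (21), this proves (22) for these tuples.

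*Case 2: $k$ is not a record.* Then $j\le H^{-\varepsilon}h\le J_h$. By (I), off $\mathrm{Bad}$ we have
$$w_h^{p_{k-1}}w_{h'}^p=\mathbf 1_{p=p_{k-1}}\,\widehat w_h^p\,\mathbf 1_{j\in\mathcal R_h}\,\chi_p(r').$$
Here $r'$ is the time needed to recross the edge whose crossing completes the tie of $\mathbf e_h$ at local time $h+j$.

Let $G=\prod_{i\le k-2}w_{h_i}^{p_i}$. Use the strong Markov property at that tie, and then the conditional independence of $r_h$ and $\mathcal R_h$. We obtain
$$E\big[G\,\widehat w_h^p\,\mathbf 1_{j\in\mathcal R_h}\chi_p(r')\big]=v_p\,u_j\,E[G\,\widehat w_h^p].$$
By (15), $u_j\sim s_p/j$ uniformly. Replacing $\widehat w_h^p$ by $w_h^p$ completes the proof of (22).

### Step 3: identifying the limit

A prefix of a generic tuple is generic, so we can iterate (22). The measure that gives mass $1/(j\mathsf L)$ to the point $\log j/\mathsf L$, for $1\le j\le H$, converges to Lebesgue measure on $[0,1]$. Letting $H\to\infty$ and then $\varepsilon\downarrow0$, each ordering of $t_1,\dots,t_k$ receives weight $1/k!$.

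Cut an ordering into blocks, starting a new block at each record. The factors $\theta_i$ force the patterns to agree within each block. A block of length $n$ therefore has total weight
$$m_n=\sum_{p\in\mathcal S}c_ps_p^{n-1}z_p^n=\sum_{p\in\mathcal S}\frac{(s_pz_p)^n}{ab}.$$
Reading the blocks as cycles is Foata's bijection on permutations. Thus
$$\lim_{H\to\infty}e_k(H)=\frac1{k!}\sum_{\varsigma\in\mathfrak S_k}\ \prod_{\text{cycles }\mathfrak c\text{ of }\varsigma}m_{|\mathfrak c|}.$$
By the exponential formula, for small $z$ the transform (20) converges to
$$\exp\Big(\sum_{n\ge1}\frac{(-1)^nm_n}n\Big)=\prod_{p\in\mathcal S}\Big(1+s_p\big(\alpha_p+\sqrt{2\mu}\big)\Big)^{-1/(ab)}.$$
Since $Ee^{-\mu t^2/\mathcal N^2}=e^{-t\sqrt{2\mu}}$ for $t\ge0$, this is the joint Laplace transform of
$$\Big((s_p\Gamma_p)_{p\in\mathcal S},\ \Big(\sum_{p\in\mathcal S}s_p\Gamma_p\Big)^2\Big/\mathcal N^2\Big).\tag{23}$$

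Convergence for small nonnegative parameters suffices. Continuity at the origin gives tightness, and analyticity identifies every subsequential limit. Hence the numbers of triples of the patterns in $\mathcal S$ up to level $H$, divided by $\mathsf L$, and their total duration, divided by $\mathsf L^2$, converge jointly in law to (23).

### Step 4: removing the cutoffs

Take $H=\lfloor\sqrt n\rfloor$ and $\delta>0$. By (1), with probability tending to one, the counts and durations up to time $n$ differ from those of Step 3 only through:

- triples at levels in $[H^{1-\delta},H^{1+\delta}]$;
- triples at levels at most $H$ with pattern outside $\mathcal S$.

By (11), the expected number of levels carrying such a triple is at most $(\varepsilon'+o(1))\mathsf L$, where
$$\varepsilon'=C\delta+\sum_{p\notin\mathcal S}c_p.$$
Let $F'$ be the total duration of these triples. Since $d_h\le r_h$ and $E\min\{1,r/\mathsf L^2\}\le C/\mathsf L$, we have
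$$E\min\{1,F'/\mathsf L^2\}\le C\varepsilon'+o(1).$$

Let $\delta\downarrow0$ and let $\mathcal S$ increase to the set of all patterns. Then $\varepsilon'\to0$. The series $\sum_ps_p\Gamma_p$ converges almost surely, because its mean $\sum_pc_p$ is finite. Finally, $\mathsf L/\log n\to1/2$ and $s_p\Gamma_p/2=\Lambda_p$. This proves Theorem 1. ∎
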